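# A SHORT PROOF FOR SELF-EQUIVALENT VOTING RULES

Claude

*Autonomous unpublished manuscript*

*Hermida-Rivera (2026) showed that anonymity, efficiency, neutrality, and self-equivalence single out the uniform random dictatorship. I give a short, self-contained proof of this theorem. At every profile, the components of an efficient and self-equivalent rule copy distinct voters. One symmetric profile caps the weight of each component at $1/n$, where $n$ is the number of voters. Hence, the rule never gives an alternative more probability than the uniform random dictatorship does, which forces the two rules to coincide.*

KEYWORDS: *stochastic voting rules, self-equivalence, random dictatorship* JEL CODES: *D71, D72*

## 1. INTRODUCTION

**Overview**. A society can use its voting rule to decide which voting rule to have. Hermida-Rivera (2026), henceforth HR, calls a stochastic rule self-equivalent if it can survive this exercise: the rule is a lottery over finitely many component rules, and it can return that very lottery whichever rivals are put to the vote. HR's Theorem 1 says that only the uniform random dictatorship combines this property with anonymity, efficiency, and neutrality. I prove the same theorem, under the same hypotheses, by a simpler argument.

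**Simplification**. The only earlier proof I know is HR's. It establishes uniqueness by determining the lottery: it shows that the components are deterministic, bounds their number from both sides, computes their weights, and finally matches them with the voters. This takes five claims, four applications of self-equivalence, and 36 numbered equations.

The lottery does not need to be determined. It is enough to prove an *inequality* between the rule and the uniform random dictatorship, because two probability vectors that are ordered coordinatewise are equal. For this inequality, an injection from components to voters and an upper bound on the weights suffice. The counting arguments then disappear. I also replace HR's longest step, the construction and evaluation of an improved rival rule, with a uniform redraw of one alternative at one profile. Uniqueness now takes three short claims, two applications of self-equivalence, and three displayed lines.

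**Literature**. I keep three devices from HR: a unanimously preferred rival under top-heavy utilities (HR's Claim 2.1), the dictatorships as rivals (Claims 2.2 and 2.5), and a cyclic profile that bounds the weights (Claims 2.3 and 2.4). The easy direction of the theorem is also argued as in HR. My contribution consists of the two changes described above, together with Example 1 and Remark 1.

Self-equivalence descends from the self-selectivity axiom of Koray (2000). Pareto optimality under every utility profile consistent with the voters' rankings, the idea behind my first claim, goes back to Gibbard (1977); see Heo, Manjunath, & Alva (2024) for a recent treatment. Using cyclic profiles to force ties is classical (e.g., Moulin, 1983). The proof invokes no result from any of these works.

**Notation**. Symbols follow HR where possible. Lotteries are treated as vectors and compared coordinatewise, and $\mathbf{1}_x$ is the lottery that selects $x$ for sure.

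**Structure**. Sections 2 to 5 recall the model, Section 6 gives an example, Section 7 contains the proof, and Section 8 reviews the role of each axiom.

## 2. ENVIRONMENT

Fix a set of *voters* $N=\{1,\dots,n\}$ with $n\geqslant 2$. For each positive integer $\tau$, the set of *alternatives* is $A_\tau=\{1,\dots,\tau\}$, and $\Delta(A_\tau)$ is the set of *lotteries* on it. A *profile* $P=(P_i)_{i\in N}$ lists one linear order on $A_\tau$ per voter, where $xP_iy$ means that $i$ ranks $x$ at least as high as $y$.

A *voting rule* $f$ assigns a lottery $f(P)\in\Delta(A_\tau)$ to each profile $P$ on each $A_\tau$. Write $\mathcal F$ for the set of all voting rules.

## 3. UNIFORM RANDOM DICTATORSHIP

Write $t_m(P_i)$ for voter $i$'s $m$-th ranked alternative, and $n_1(x,P)$ for the number of voters who rank $x$ first. The *dictatorship* of voter $i$ is the rule $d_i(P)=\mathbf 1_{t_1(P_i)}$. These $n$ rules are distinct, and $\mathcal F_d$ denotes the set they form.

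DEFINITION 1 — UNIFORM RANDOM DICTATORSHIP. The *uniform random dictatorship* is $\varphi=(1/n)\sum_{i\in N}d_i$. Equivalently,

$$\varphi(P)(x)=n_1(x,P)/n \tag{1}$$

## 4. AXIOMS

For a permutation $\pi$ of the voters, put $(\pi P)_i=P_{\pi(i)}$. For a bijection $\mu$ defined on the alternatives, let $\mu P$ be the profile obtained by renaming each $x$ as $\mu(x)$.

AXIOM 1 — ANONYMITY. $f(\pi P)=f(P)$ for all $P$ and $\pi$.

AXIOM 2 — EFFICIENCY. $f(P)(y)=0$ whenever all voters rank some $x\neq y$ above $y$.

AXIOM 3 — NEUTRALITY. $f(\mu P)(\mu(x))=f(P)(x)$ for all $P$, all $x$, and all permutations $\mu$ of the alternatives.

The rules satisfying these axioms form the sets $\mathcal F_a$, $\mathcal F_e$, and $\mathcal F_n$, respectively.

A neutral rule also acts on any profile $L$ over any finite nonempty set $X$: take a bijection $\beta:X\to A_{|X|}$ and put $f(L)(a)=f(\beta L)(\beta(a))$. By neutrality, the choice of $\beta$ does not matter. Since this is only a renaming, equation 1, efficiency, and Claim 2.1 below carry over to such profiles.

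## 5. SELF-EQUIVALENCE

A utility profile $v$ *represents* $P$ if $v_i(x)\geqslant v_i(y)$ exactly when $xP_iy$. Voter $i$ then values a lottery $\delta$ at $u_i(\delta)=\sum_x\delta(x)v_i(x)$. Because rankings are linear,

$$d_i(P)\text{ is the unique maximizer of }u_i\text{ on }\Delta(A_\tau) \tag{2}$$

Given $P$ and $v$, a profile $R$ of linear orders on a finite set $G\subseteq\mathcal F$ is *compatible* if $gR_i\tilde g$ implies $u_i(g(P))\geqslant u_i(\tilde g(P))$. That is, voters rank rules by expected utility and break ties in any way.

AXIOM 4 — SELF-EQUIVALENCE. $f$ is neutral and can be written as $f=\sum_h\lambda(h)h$, where $\lambda$ is a finitely supported lottery on $\mathcal F$ with the following property. For every profile $P$, every $v$ representing $P$, and every finite $G\subseteq\mathcal F$ containing $\operatorname{supp}(\lambda)$, some compatible profile $R$ on $G$ satisfies

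$$f(R)=\lambda|_G \tag{3}$$

The rules satisfying this axiom form the set $\mathcal F_s$. I call the members of $\operatorname{supp}(\lambda)$ the *components* of $f$. As in HR, neither the components nor the other members of $G$ have to be neutral.

## 6. EXAMPLES

One might try to show first that $f$ is a fixed mixture of dictatorships, and then use anonymity to equalize the weights. The next example, which the proof does not use, shows that the first step fails without anonymity: the voter whom a component copies may change with the profile.

EXAMPLE 1 — A MOVING ASSIGNMENT. Let $n=3$. At each $P$, put $(j,k)=(2,3)$ if $t_1(P_2)\,P_1\,t_1(P_3)$, and $(j,k)=(3,2)$ otherwise. Define $h(P)=d_j(P)$, $\tilde h(P)=d_k(P)$, and $f=(2/3)h+(1/3)\tilde h$. Thus, $f$ chooses between the tops of voters 2 and 3, favoring the one that voter 1 prefers. It is neutral and efficient.

Given any $P$, $v$, and finite $G\supseteq\{h,\tilde h\}$, there is a compatible $R$ in which $j$ ranks $h$ first, $k$ ranks $\tilde h$ first, and voter 1 ranks $h$ above $\tilde h$. Then $f(R)(h)=2/3$ and $f(R)(\tilde h)=1/3$, so $f$ is self-equivalent. Yet $f$ is not a fixed mixture of dictatorships, because voter 1 can change its outcome without changing her top.

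## 7. RESULTS

THEOREM 1 (HR). *A voting rule is anonymous, efficient, neutral, and self-equivalent if and only if it is the uniform random dictatorship. That is,*

$$\mathcal F_a\cap\mathcal F_e\cap\mathcal F_n\cap\mathcal F_s=\{\varphi\} \tag{4}$$

PROOF OF THEOREM 1. I treat the two directions in turn.

STATEMENT 1. *$\varphi$ satisfies the four axioms.*

Equation 1 shows that $\varphi$ is anonymous and neutral. It also gives efficiency, since nobody ranks a Pareto dominated alternative first. For self-equivalence, let $\lambda$ be uniform on $\mathcal F_d$, and take any $P$, $v$, and finite $G\supseteq\mathcal F_d$. By (2), there is a compatible $R$ in which each voter $i$ ranks $d_i$ first. Equation 1 then yields $\varphi(R)=\lambda|_G$.

STATEMENT 2. *If $f$ satisfies the four axioms, then $f=\varphi$.*

Fix $\lambda$ as in Axiom 4, and write $H=\operatorname{supp}(\lambda)$.

CLAIM 2.1. *At every profile, $f$ gives probability zero to any alternative that nobody ranks first.*

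Suppose that nobody ranks $x$ first at $P$, but $f(P)(x)>0$. Then $\tau\geqslant 2$, and $\varepsilon=h(P)(x)>0$ for some $h\in H$. Choose the utilities $v_i(t_m(P_i))=\tau^{-m}$. Every voter strictly prefers the uniform lottery $\omega$ on $A_\tau$ to $x$, because

$$u_i(\omega)=(\tau^{-1}+\dots+\tau^{-\tau})/\tau>\tau^{-2}\geqslant v_i(x) \tag{5}$$

Let $g$ be any rule with $g(P)=h(P)+\varepsilon(\omega-\mathbf 1_x)$: at $P$, it runs $h$ and redraws uniformly if $x$ comes up. By (5), $u_i(g(P))>u_i(h(P))$ for all $i$. Hence, all voters rank $g$ above $h$ in every compatible $R$ on $H\cup\{g\}$. Efficiency gives $f(R)(h)=0<\lambda(h)$ for every such $R$, contradicting self-equivalence.

CLAIM 2.2. *For every profile $P$, there is an injection $\iota:H\to N$ such that $h(P)=d_{\iota(h)}(P)$ for all $h\in H$.*

Take any $v$ representing $P$, and let $R$ be a compatible profile on $G=H\cup\mathcal F_d$ satisfying (3). Each $h\in H$ has $f(R)(h)>0$. So, by Claim 2.1 applied to $R$, some voter $\iota(h)$ ranks $h$ first at $R$. A voter has only one first choice, so $\iota$ is injective. Voter $\iota(h)$ ranks $h$ at least as high as her own dictatorship, so (2) gives $h(P)=d_{\iota(h)}(P)$.

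CLAIM 2.3. *$f(P)=\varphi(P)$ for every profile $P$.*

Let $C$ be the profile on $A_n$ in which voter $i$ has the ranking $i,i+1,\dots,i+n-1$ modulo $n$. Renaming each $x$ as $x+1$ merely permutes the voters' rankings. By neutrality and anonymity, $f(C)$ is therefore uniform. By Claim 2.2, each $h\in H$ selects some alternative $x$ for sure at $C$, and so

$$\lambda(h)\leqslant f(C)(x)=1/n \tag{6}$$

Now take any $P$, with $\iota$ as in Claim 2.2. By (6) and the injectivity of $\iota$,

$$f(P)=\sum_{h\in H}\lambda(h)\,d_{\iota(h)}(P)\leqslant\frac1n\sum_{i\in N}d_i(P)=\varphi(P) \tag{7}$$

The coordinates of $f(P)$ and those of $\varphi(P)$ both sum to one, so equality holds. □

REMARK 1. The argument also gives a quantitative version of the theorem without anonymity. Let $f$ be efficient and self-equivalent, let $Q$ be any one profile, and put $M=\max_y f(Q)(y)$. Claims 2.1 and 2.2 still hold, so the reasoning for (6) gives $\lambda(h)\leqslant M$ for all $h\in H$. Then (7) becomes

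$$f(P)\leqslant nM\,\varphi(P)\quad\text{for every profile }P \tag{8}$$

In particular, if $M\leqslant(1+\eta)/n$ for some $\eta\geqslant0$, then $\sum_x\max\{f(P)(x)-\varphi(P)(x),0\}\leqslant\eta$. Thus, $f$ is within total variation distance $\eta$ of $\varphi$ at every profile.

## 8. CONCLUSION

The proof separates the contributions of the axioms as follows.

**Efficiency**. This axiom is used once, to confine $f$ to the voters' first choices.

**Self-equivalence**. Its first application introduces the redrawing rule as a rival, and its second introduces the dictatorships. The link between the two is that Claim 2.1, proved for elections among alternatives, also governs elections among rules.

**Neutrality and anonymity**. Neutrality allows $f$ to act on elections among rules. Beyond that, the two symmetry axioms are needed only at the profile $C$. By Remark 1, anonymity can be replaced with the requirement that, at a single profile, no alternative receives probability above $1/n$.
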